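\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\Pot}{\mathfrak{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
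\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\As}{\mathcal{A}_1^{\mathrm s}}
\newcommand{\Aa}{\mathcal{A}_0^{\mathrm a}}
\newcommand{\Jo}{\mathring{J}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{{\mathrm{loc}}}
\newcommand{\RRe}{\operatorname{Re}}
\newcommand{\IIm}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{On the exact interval of $L^p$-quasi-contractivity\\
for elliptic operators with complex coefficients\\
that are not form-bounded}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider second-order divergence type operators all of whose
coefficients are complex and measurable. Let $J$ be the interval of those
$p$ for which the operator is formally quasi-accretive in $L^p$. We show
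that if $J$ contains more than one point, then the operator is associated
with a consistent family of quasi-contractive $C_0$-semigroups on $L^p$,
$p\in J$. Both the interval and the constants of quasi-contractivity are
exact.

This removes the form-boundedness and the coercivity assumptions from the
generation theorem of ter Elst, Liskevich, Sobol and Vogt, and replaces
their sufficient condition by one that is also necessary. The main tool is
a comparison inequality with an auxiliary sub-Markovian semigroup, which
holds in the absence of domination.
\end{abstract}

\section{Introduction and main results}\label{intro}

Let $\Omega\subseteq\R^N$ be open and non-empty. We ask for which $p$ the
expression
\[
 \cL=-\nabla\cdot(\cA\nabla)+b_1\cdot\nabla+\nabla\cdot b_2+Q
\]
gives rise to a quasi-contractive $C_0$-semigroup on $L^p:=L^p(\Omega)$.
Here $\cA\colon\Omega\to\C^{N\times N}$, $b_1,b_2\colon\Omega\to\C^N$ and
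$Q\colon\Omega\to\C$ are measurable. With $(f,g):=\int f\cdot\overline g$,
the form of $\cL$ is
\begin{equation}\label{form}
 \ft(u,v)=(\cA\nabla u,\nabla v)+(b_1\cdot\nabla u,v)-(b_2u,\nabla v)+(Qu,v).
\end{equation}

Formally, the bound $e^{\omega t}$ for the semigroup on $L^p$ amounts to
$\RRe\ft(u,u|u|^{p-2})\ge-\omega\|u\|_p^p$. This condition was analysed by
Cialdea and Maz'ya \cite{CM}. For closed sectorial forms, the link with the
semigroup is provided by Nittka's criterion \cite{Nit}; see also
\cite{AES}. That criterion underlies the contractivity results for
$p$-elliptic matrices of Carbonaro and Dragi\v cevi\'c \cite{CD} and Egert
\cite{Eg}. These were recently extended to negative potentials and
first-order terms by Poggio \cite{Po} and by Morelato and Poggio \cite{MP}.
In all these semigroup results the hypotheses make $\ft$ sectorial.

If $\ft$ is not sectorial, the semigroup first has to be constructed. For
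real coefficients this was done by Sobol and Vogt \cite{SV}. They make the
form sectorial by adding a potential, and then remove the potential in
$L^p$ by means of Voigt's theory of positive semigroups \cite{Vo}. Ter Elst,
Liskevich, Sobol and Vogt \cite[Theorem~1.7]{ELSV} carried out this
programme for complex coefficients, under three restrictions. First, the
lower-order terms have to be form-bounded. They remark that doing without
this ``seems not achievable'' for complex coefficients
\cite[Remark~1.8(a)]{ELSV}. Secondly, the functional of Cialdea and Maz'ya
is replaced by a smaller one. Thirdly, this smaller functional has to be
coercive for some exponent. We remove all three restrictions, and we prove
that the resulting interval of exponents is exact.

\medskip

We need some notation. Let $\ip{z}{z'}=z\cdot\overline{z'}$ on $\C^N$. Write
$\cA=\cA_0+i\cA_1$ with real matrices $\cA_j$, and let $\cA_j^{\mathrm s}$
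and $\cA_j^{\mathrm a}$ be their symmetric and anti-symmetric parts. We put
$a:=\cA_0^{\mathrm s}$ and
\begin{gather*}
 |z|_a^2:=\ip{az}{z},\qquad |z|_*^2:=\ip{a^{-1}z}{z},\qquad
 \|F\|_a^2:=\int|F|_a^2,\\
 B:=\RRe(b_1+b_2),\qquad W:=|b_1|_*^2+|b_2|_*^2+|Q|.
\end{gather*}
A function $U$ is identified with the form $\int Uu\overline v$ on
$\Q(U):=\{u\in L^2: U|u|^2\in L^1\}$. Let $\fa(u,v):=(a\nabla u,\nabla v)$
on $\{u\in W^{1,1}_\loc\cap L^2:\|\nabla u\|_a<\infty\}$. Boundary
conditions are encoded in a fixed restriction $h_0$ of $\fa+(\RRe Q)^+$. The
following assumptions are in force throughout.
\begin{itemize}
\item[(I)] $a$ is positive definite a.e., and $a,a^{-1}\in L^1_\loc$.
\item[(II)] $h_0$ is a Dirichlet form in $L^2$.
\item[(III)] There is $c>0$ with $|\ip{\cA z}{z'}|\le c|z|_a|z'|_a$ for all
 $z,z'\in\C^N$.
\item[(IV$'$)] $D:=D(h_0)\cap\Q(W)$ is dense in $L^2$.
\end{itemize}
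The first three are those of \cite{ELSV}. The last one only says that
\eqref{form} is densely defined. It holds, for instance, if
$C_c^\infty\subseteq D(h_0)$ and $W\in L^1_\loc$.

We equip $D$ with the Dirichlet form $h:=\fa+W+1$. Then $\ft$ is a bounded
form on $D$. Let $\Pot$ be the set of measurable
$U\colon\Omega\to[0,\infty)$ with $U\le Ch$ on $D$ for some $C$, and let
\[
 \U:=\{U\in\Pot:\ \ft+U\text{ is sectorial and closable}\}.
\]
For $U\in\U$ let $\cL_U$ be the operator of the closure of $\ft+U$, and
$S_U(t):=e^{-t\cL_U}$. The following notion is \cite[Definition~1.2]{ELSV}.

\begin{definition}\label{asso}
A $C_0$-semigroup $S_p$ on $L^p$ is \emph{associated with $(\ft,\U)$} if
$\U\ne\varnothing$, each $S_U$ with $U\in\U$ extrapolates to a
$C_0$-semigroup $S_{U,p}$ on $L^p$, and $S_{U_m,p}(t)\to S_p(t)$ strongly,
locally uniformly in $t\ge0$, whenever $U,U_m\in\U$, $U_m\le U$ and
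$U_m\to0$ a.e.
\end{definition}

For $v\in D$ let $\xi(v):=\nabla|v|$ and
$\eta(v):=\IIm(\overline{\sgn v}\,\nabla v)$. For $p\in[1,\infty)$ we write
$s=s_p:=1-\frac2p$ and define
\begin{equation}\label{sigma}
 \sigma_p(v):=\RRe\ft(v)-s\int\bigl(2\As\eta(v)+B|v|\bigr)\cdot\xi(v)-s^2\fa(|v|).
\end{equation}
This is the functional of \cite{CM}. It equals $\RRe\ft(u,u|u|^{p-2})$ for
$v=u|u|^{p/2-1}$; see Lemma~\ref{adm}. Finally, let
\[
 \omega_p:=\sup\{-\sigma_p(v): v\in D,\ \|v\|_2=1\},\qquad
 J:=\{p\in[1,\infty):\omega_p<\infty\}.
\]
As $\sigma_p(v)$ is concave in $s$, the function $\frac1p\mapsto\omega_p$ is
convex and $J$ is an interval. We denote its interior in $\R$ by $\Jo$.

\begin{theorem}\label{main}
Assume \textup{(I)--(III), (IV$'$)} and $\Jo\ne\varnothing$. Then there is a
consistent family of $C_0$-semigroups $S_p$ on $L^p$, $p\in J$, with the
following properties.
\begin{itemize}
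\item[\textup{(a)}] If $p\in\Jo$, then $S_p$ is associated with $(\ft,\U)$.
In particular, $\U\ne\varnothing$.
\item[\textup{(b)}] Let $p\in J$, $q\in[1,\infty)$ and $\omega\in\R$. Then
\begin{equation}\label{qbound}
 \|S_p(t)f\|_q\le e^{\omega t}\|f\|_q\qquad(t\ge0,\ f\in L^1\cap L^\infty)
\end{equation}
holds if and only if $\omega\ge\omega_q$. Thus $J$ is precisely the set of
exponents for which the semigroup is quasi-contractive.
\item[\textup{(c)}] Let $p\in\Jo$. Suppose that, for some $M>0$ and
$\omega\in\R$,
\[
 \bigl|\IIm\ft(v|v|^{-s},v|v|^{s})\bigr|\le M\bigl(\sigma_p(v)+\omega\|v\|_2^2\bigr)
\]
whenever $v,v|v|^{\pm s}\in D$. Then $S_p$ is analytic.
\end{itemize}
\end{theorem}

\begin{remark}
(a) Theorem~\ref{main} contains \cite[Theorem~1.7]{ELSV}. There it is
assumed that
\begin{itemize}
\item[(IV)] $W\le C(h_0+1)$ for some $C$, and
\item[(V)] $\tau_{p_0}\ge\mu h_0-\omega$ for some $p_0\in[1,\infty)$,
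$\mu>0$ and $\omega\in\R$.
\end{itemize}
Here $\tau_p$ arises from $\sigma_p$ on replacing $2s\int\As\eta\cdot\xi$ by
$2|s|\int|\As\eta\cdot\xi|$. Semigroups are obtained on the interval $J_\tau$
on which $\tau_p$ is bounded below. Under (IV) one has $D=D(h_0)$, and $h$ is
equivalent to $h_0+1$. Moreover $\tau_p\le\sigma_p$, so $J_\tau\subseteq J$.
By \cite[Lemma~2.1]{ELSV}, (V) implies that $J_\tau$ has interior points and
that each of them can serve as $p_0$. At those points the condition in (c)
follows from Lemma~\ref{adm}(a).

(b) Example~\ref{ex-drift} treats a complex principal part together with an
arbitrary divergence free drift in $L^2_\loc$. Example~\ref{ex-gauge} shows
that, even under (IV) and (V), the interval $J_\tau$ can be an arbitrarily
small part of $J$.

(c) The hypothesis $\Jo\neq\varnothing$ cannot be weakened to
$J\ne\varnothing$; see Example~\ref{ex-point}. At an endpoint of $J$ the
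semigroup is determined by consistency, as in \cite{ELSV}. We do not claim
strong convergence of the approximations there.
\end{remark}

The proof has two main steps. The first shows that coercivity is automatic
for $p\in\Jo$, provided that it is measured by a magnetic Dirichlet integral
$\|\nabla v-i\gamma v\|_a^2$ with a suitable real vector field $\gamma$. The
second is an estimate of the form
\begin{equation}\label{idea}
 \|S_{U,p}(t)f-S_{U',p}(t)f\|_p\le
 2e^{\omega t}\bigl\|\bigl(\widehat T_U(t)\one-\widehat T_{U'}(t)\one\bigr)^{\eps}f\bigr\|_p
 \qquad(U\le U'),
\end{equation}
where $\widehat T_U$ is the sub-Markovian semigroup of the \emph{real}
operator $-\nabla\cdot a\nabla-(B+2\As\gamma)\cdot\nabla+U$. In general
$\widehat T_U$ does not dominate $S_U$. Nevertheless, \eqref{idea} turns
monotone convergence for $\widehat T_U$ into strong convergence for $S_U$.

Section~\ref{S-coer} contains the coercivity estimates, and
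Section~\ref{S-appr} deals with the semigroups $S_U$. In Section~\ref{S-gen}
we prove \eqref{idea} and remove the potential. Section~\ref{S-main}
completes the proof of Theorem~\ref{main} and presents the examples.

\section{Coercivity in the interior of the interval}\label{S-coer}

We use the following standard properties of the Dirichlet space $D$; see
\cite[Section~I.4]{MR}. If $\Psi\colon\C^n\to\C$ is Lipschitz with
$\Psi(0)=0$, then $\Psi(v)\in D$ for all $v\in D^n$. The set
$D\cap L^\infty$ is an algebra and is dense in $D$. Also, the gradient of a
function in $W^{1,1}_\loc$ vanishes a.e.\ on its zero set.

It will be essential to work with vectors $v=(v_1,\dots,v_n)\in D^n$. Forms
are extended to $D^n$ by summing over the components. Let $|v|$ be the
Euclidean norm, and put
\[
 e:=\frac v{|v|},\qquad
 \zeta=\xi(v)+i\eta(v):=\sum_j\overline{e_j}\,\nabla v_j,\qquad
 \nu_j:=\nabla v_j-e_j\zeta,\qquad \fn(v):=\sum_j\|\nu_j\|_a^2,
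\]
with $\xi(v)$ and $\eta(v)$ real. Such expressions are set to $0$ where
$v=0$. Then $\xi(v)=\nabla|v|$, and we define $\sigma_p(v)$ by
\eqref{sigma}. Since $\sum_j\overline{e_j}\nu_j=0$, we have
\begin{align}
 \fa(v)&=\fa(|v|)+\|\eta(v)\|_a^2+\fn(v),\label{split-a}\\
 \sigma_p(v)&=\int\Sigma\bigl(|v|,\xi(v),\eta(v)\bigr)+\sum_j\RRe(\cA\nu_j,\nu_j).\label{split-s}
\end{align}
Here $\Sigma$ is, at each point of $\Omega$, the real quadratic form
\[
 \Sigma(r,\xi,\eta):=\RRe\bigl[\ip{\cA\zeta_-}{\zeta_+}+r\,b_1\cdot\zeta_-
 -r\,b_2\cdot\overline{\zeta_+}+Qr^2\bigr],\qquad \zeta_\pm:=(1\pm s)\xi+i\eta.
\]

The bound in (III) is inherited by $\As$ and $\Aa$ on real vectors. The
adjoint form $\ft^*$ has the coefficients
$(\cA^*,-\overline{b_2},-\overline{b_1},\overline Q)$. Passing to $\ft^*$
preserves $a$, $D$, $h$ and $\RRe\ft$, and changes the signs of $\As$ and
$B$. Hence the functionals of $\ft^*$ satisfy
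\begin{equation}\label{dual}
 \sigma^*_{p'}=\sigma_p\quad\text{on }D^n\qquad(1<p<\infty).
\end{equation}

We shall also use the following identity. Let $v,y,w\in D$, let $\varphi>0$
be a function, and let $F$ be a real vector field with $\|Fv\|_a<\infty$.
Suppose that
\begin{equation}\label{twisted}
 (y,\nabla y)=\varphi\,(v,\nabla v+Fv),\qquad
 (w,\nabla w)=\varphi^{-1}(v,\nabla v-Fv)
\end{equation}
pointwise, as elements of $\C\times\C^N$. Expanding \eqref{form} and using
$\overline v\nabla v=|v|(\xi(v)+i\eta(v))$ gives
\begin{equation}\label{twist}
\begin{split}
 \RRe\ft(y,w)&=\RRe\ft(v)+\int\bigl(F\cdot\Gamma(v)-|F|_a^2|v|^2\bigr),\\
 \Gamma(v)&:=2|v|\bigl(\As\eta(v)-\Aa\xi(v)\bigr)+B|v|^2 .
\end{split}
\end{equation}
For $p\in(1,\infty)$ let $D_p^n:=\{v\in D^n: v|v|^{\pm s}\in D^n\}$ and
$D_p:=D_p^1$.

\begin{lemma}\label{adm}
Let $p\in(1,\infty)$.

\textup{(a)} If $v\in D_p^n$, $y=v|v|^{-s}$ and $w=v|v|^s$, then
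$\RRe\ft(y,w)=\sigma_p(v)$ and $|\ft(y,w)|\le Ch(v)$, where $C$ depends only
on $c$.

\textup{(b)} For each $v\in D$ there are $v^{(k)}\in D_p$ with
$|v^{(k)}|\le|v|$, $v^{(k)}\to v$ a.e.\ and $\sigma_p(v^{(k)})\to\sigma_p(v)$.
\end{lemma}

\begin{proof}
(a) Each component satisfies \eqref{twisted} with $F=-s\xi(v)/|v|$. This
gives the bound. For the identity, sum \eqref{twist} over the components and
use $\sum_j|v_j|\xi(v_j)=|v|\xi(v)$ and $\sum_j|v_j|\eta(v_j)=|v|\eta(v)$.

(b) Choose $M>0$ with $(1+M)(1-|s|)\ge1$, and put
$v^{(k)}:=v\min\{(k|v|)^M,1,k/|v|\}$. Then $v^{(k)}$ and
$v^{(k)}|v^{(k)}|^{\pm s}$ are Lipschitz functions of $v$. Moreover,
$v^{(k)}=v$ on $[\frac1k\le|v|\le k]$ and
$|\nabla v^{(k)}|_a\le(1+M)|\nabla v|_a$. Dominated convergence applies.
\end{proof}

For the rest of this section we fix $p\in\Jo$. \emph{All constants are
independent of $n$.} The next proof uses Gaussian averaging, as in the
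Marcinkiewicz--Zygmund theorem.

\begin{lemma}\label{gauss}
There are $d>0$ and $\omega\ge0$ such that
\[
 \cE(v):=\sigma_p(v)+\omega\|v\|_2^2\ge d^2\bigl(\fa(|v|)+\tfrac12\fn(v)\bigr)
 \qquad(n\in\N,\ v\in D^n).
\]
\end{lemma}

\begin{proof}
By \eqref{dual} we may assume that $p\ge2$. Choose $d>0$ and $p_\pm\in J$
with $s_{p_\pm}=s\pm d$. By \eqref{sigma},
$\sigma_p(u)=\frac12(\sigma_{p_+}(u)+\sigma_{p_-}(u))+d^2\fa(|u|)$. So for
some $\omega\ge0$,
\begin{equation}\label{scalar}
 \cE(u)\ge d^2\fa(|u|)\qquad(u\in D).
\end{equation}

Let $v\in D^n$, and let $g=(g_1,\dots,g_n)$ consist of independent standard
complex Gaussian variables. Put
\[
 v_g:=(g\cdot v)\,|g\cdot v|^{p/2-1}|v|^{1-p/2}.
\]
As a function of $v$, this is positively homogeneous of degree one and
Lipschitz on the unit sphere. Hence $v_g\in D$.

At a point where $v\ne0$ let $X:=\sum g_je_j$, $Y:=\sum g_j\nu_j$ and
$Z:=Y/X$. Then $X$ is standard Gaussian. It is independent of $Y$, because
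$\E\,Y\overline X=\sum\overline{e_j}\nu_j=0$ and $\E\,YX=0$. We have
$g\cdot v=|v|X$ and $\nabla(g\cdot v)=X\zeta+Y$. By the chain rule, where
$X\neq0$,
\[
 \bigl(|v_g|,\xi(v_g),\eta(v_g)\bigr)
 =|X|^{p/2}\bigl(|v|,\ \xi(v)+\tfrac p2\RRe Z,\ \eta(v)+\IIm Z\bigr).
\]
Given $X$, the variable $Z$ is centred and rotation invariant. Moreover,
\[
 \Sigma\bigl(0,\tfrac p2\RRe Z,\IIm Z\bigr)=\tfrac p2\RRe\ip{\cA Z}{Z+s\overline Z},
 \qquad c_p:=\E|X|^p=\tfrac p2\,\E|X|^{p-2},
\]
while $\E\ip{\cA Y}{Y}=\sum_j\ip{\cA\nu_j}{\nu_j}$ and
$\E\ip{\cA Y}{\overline Y}=0$. Fubini's theorem and \eqref{split-s} now give
\[
 \E\,\cE(v_g)=c_p\,\cE(v),\qquad
 \E\,\fa(|v_g|)=c_p\bigl(\fa(|v|)+\tfrac p4\fn(v)\bigr).
\]
It remains to apply \eqref{scalar} to $v_g$ and to take expectations.
\end{proof}

\begin{lemma}\label{compare}
There is $C>0$ such that, for all $n\in\N$ and $v\in D^n$,
\[
 C^{-1}\cE(v)\le\sum_j\cE(v_j)\le C\cE(v),\qquad
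 \sum_j\|\eta(v_j)\|_a^2-\|\eta(v)\|_a^2\le C\sum_j\cE(v_j).
\]
\end{lemma}

\begin{proof}
Let $\widetilde\nu_j:=\overline{\sgn v_j}\,\nu_j$. Then
$\xi(v_j)+i\eta(v_j)=|e_j|\zeta+\widetilde\nu_j$ and
$\sum_j|e_j|\widetilde\nu_j=0$. Therefore
\begin{align*}
 \sum_j\fa(|v_j|)-\fa(|v|)&=\sum_j\|\RRe\widetilde\nu_j\|_a^2=:R\le\fn(v),\\
 \sum_j\|\eta(v_j)\|_a^2-\|\eta(v)\|_a^2&=\sum_j\|\IIm\widetilde\nu_j\|_a^2\le\fn(v),\\
 \cE(v)-\sum_j\cE(v_j)&=s^2R+2s\sum_j(\As\RRe\widetilde\nu_j,\IIm\widetilde\nu_j).
\end{align*}
The last expression has modulus at most $(1+2c)(R\,\fn(v))^{1/2}$. Put
$x:=\cE(v)$ and $y:=\sum_j\cE(v_j)$. Lemma~\ref{gauss} gives
$\fn(v)\le2d^{-2}x$ and $R\le\sum_j\fa(|v_j|)\le d^{-2}y$. Thus
$|x-y|\le C\sqrt{xy}$, so $x$ and $y$ are comparable. The second assertion
then follows from $\fn(v)\le2d^{-2}x$.
\end{proof}

We now convert inequalities for vectors into the existence of a vector
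field. The separation argument is of the kind used in the factorization
theorems of Pietsch and Maurey. For related descriptions of form
inequalities by vector fields see \cite{MV}.

\begin{lemma}\label{field}
Let $\vartheta$ denote either $\xi$ or $\eta$. Let $\Phi\colon D\to\R$
satisfy $\Phi\le Ch$ and $\Phi(\lambda u)=\lambda^2\Phi(u)$ for $\lambda>0$.
Assume that
\[
 \sum_j\|\vartheta(v_j)\|_a^2-\|\vartheta(v)\|_a^2\le\sum_j\Phi(v_j)
 \qquad(n\in\N,\ v\in D^n).
\]
Then there is a measurable $F\colon\Omega\to\R^N$ with $|F|_a^2\in\Pot$ and
\[
 \bigl\|\vartheta(u)-F|u|\bigr\|_a^2\le\Phi(u)\qquad(u\in D).
\]
\end{lemma}

\begin{proof}
There is $u_1\in D$ with $u_1>0$ a.e.: take a series $\sum c_k|f_k|$ that
converges in $D$, where $c_k>0$ and $(f_k)\subseteq D$ is dense in $L^2$. Let
$H$ be the Hilbert space of real vector fields with norm $\|Fu_1\|_a$. The
sets
\[
 K_u:=\bigl\{F\in H:\|\vartheta(u)-F|u|\|_a^2\le\Phi(u)\bigr\}\qquad(u\in D)
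\]
are convex, and closed by Fatou's lemma. The set $K_{u_1}$ is bounded, hence
weakly compact. We show that $K_{u_1}\cap\dots\cap K_{u_n}\ne\varnothing$ for
all $u_2,\dots,u_n\in D$.

Let $H'\subseteq H$ be the Hilbert space with squared norm
$\sum_j\|Fu_j\|_a^2$. The functions
$\phi_j(F):=\|\vartheta(u_j)-F|u_j|\|_a^2-\Phi(u_j)$ are convex, continuous
and bounded below on $H'$. Given $\lambda_1,\dots,\lambda_n>0$, put
$v_j:=\sqrt{\lambda_j}\,u_j$ and $F:=\vartheta(v)/|v|\in H'$. Since
$\sum_j|v_j|\vartheta(v_j)=|v|\vartheta(v)$,
\[
 \sum_j\lambda_j\phi_j(F)
 =\sum_j\|\vartheta(v_j)\|_a^2-\|\vartheta(v)\|_a^2-\sum_j\Phi(v_j)\le0 .
\]
As the $\phi_j$ are bounded below, it follows that
$\inf_{H'}\sum_j\lambda_j\phi_j\le0$ for all $\lambda_j\ge0$.

The convex continuous function $\max_j\phi_j$ is coercive on $H'$, so it
attains its minimum $m$. The convex set
$\bigcup_{F\in H'}\prod_j[\phi_j(F),\infty)$ is disjoint from
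$(-\infty,m)^n$. Separating the two sets yields $\lambda_j\ge0$ with
$\sum\lambda_j=1$ and $\sum_j\lambda_j\phi_j\ge m$ on $H'$. Hence $m\le0$, as
required.

By compactness there is $F\in\bigcap_{u\in D}K_u$. Finally,
$\|Fu\|_a\le\|\vartheta(u)\|_a+\Phi(u)^{1/2}$ shows that $|F|_a^2\in\Pot$.
\end{proof}

\begin{proposition}\label{coer}
Let $p\in\Jo$. There are $\mu>0$, $\omega\ge0$, $U_0\in\Pot$ and a real vector
field $\gamma$ with $|\gamma|_a^2\in\Pot$ such that
\begin{align}
 \sigma_p(v)+\omega\|v\|_2^2&\ge\mu\,\fa_\gamma(v):=\mu\sum_j\|\nabla v_j-i\gamma v_j\|_a^2
 &&(n\in\N,\ v\in D^n),\label{magnetic}\\
 \RRe\ft(u)+U_0(u)&\ge\mu h(u)&&(u\in D).\label{garding}
\end{align}
\end{proposition}

\begin{proof}
By Lemma~\ref{compare} we can apply Lemma~\ref{field} with $\vartheta=\eta$
and $\Phi=C\cE$. Call the resulting field $\gamma$. Together with
\eqref{scalar} we obtain
\[
 \fa_\gamma(u)=\fa(|u|)+\|\eta(u)-\gamma|u|\|_a^2\le C\cE(u)\qquad(u\in D).
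\]
Summing over components and using Lemma~\ref{compare} gives
\eqref{magnetic}.

Next, $\Sigma(r,\xi,\eta)\ge\frac12|\eta|_a^2-C(|\xi|_a^2+Wr^2)$. So
\eqref{split-a}, \eqref{split-s} and Lemma~\ref{gauss} show that
$\fa(v)\le C\bigl(\cE(v)+h(|v|)\bigr)$ for $v\in D^n$. By \eqref{sigma},
\[
 \cE(v)\le\RRe\ft(v)+C\fa(v)^{1/2}h(|v|)^{1/2}+Ch(|v|).
\]
Hence there are $\mu_1,C_1>0$ with
\[
 2\mu_1\fa(v)\le\RRe\ft(v)+C_1h(|v|)\qquad(n\in\N,\ v\in D^n).
\]
Since $\sum_jh(|v_j|)-h(|v|)=\sum_j\|\xi(v_j)\|_a^2-\|\xi(v)\|_a^2$, this is
the hypothesis of Lemma~\ref{field} for $\vartheta=\xi$ and
\[
 \Phi(u):=C_1^{-1}\bigl(\RRe\ft(u)-2\mu_1\fa(u)\bigr)+h(|u|).
\]
With the field $F$ from that lemma we obtain
\begin{align*}
 \RRe\ft(u)+C_1(W+1)(u)
 &\ge2\mu_1\fa(u)+C_1\bigl(\|\xi(u)-F|u|\|_a^2-\|\xi(u)\|_a^2\bigr)\\
 &\ge\mu_1\fa(u)-C_1^2\mu_1^{-1}\|Fu\|_a^2 .
\end{align*}
So \eqref{garding} holds for $\mu\le\mu_1$ and
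$U_0:=(C_1+\mu_1)(W+1)+C_1^2\mu_1^{-1}|F|_a^2$.
\end{proof}

\section{The approximating semigroups}\label{S-appr}

In this section and the next we assume that $\Jo\ne\varnothing$. Let $\U_0$
be the set of $U\in\Pot$ such that $\RRe\ft+U+\lambda\ge\mu h$ for some
$\lambda,\mu>0$. For these $U$ the form $\ft+U$ is closed and sectorial. By
\eqref{garding} we have $\varnothing\ne\U_0\subseteq\U$, and clearly
$\U_0+\Pot\subseteq\U_0$.

\begin{observation}\label{extra}
Let $p,q\in[1,\infty)$. A $C_0$-semigroup on $L^p$ that satisfies the
estimate \eqref{qbound} extrapolates to a $C_0$-semigroup on $L^q$. Indeed,
$f_k\to f$ a.e.\ and $\limsup\|f_k\|_q\le\|f\|_q$ imply $f_k\to f$ in $L^q$,
which gives the strong continuity. By Fatou's lemma, \eqref{qbound} is
preserved under strong limits in $L^p$.
\end{observation}

The splitting $u=y+\alpha w$ in the next proof is Nittka's idea \cite{Nit};
see \cite{AES} for the vector-valued case.

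\begin{lemma}\label{nittka}
Let $p\in(1,\infty)$, and let $P_1,\dots,P_n$ be bounded measurable functions
with $\inf P_j>0$. Let $\fs$ be a sesquilinear form on $D^n$ with
$\RRe\fs(w,w)\ge0$ for all $w\in D^n$ and
\[
 \RRe\fs(v|v|^{-s},v|v|^s)\ge\sum_j\int P_j|v_j|^2\qquad(v\in D_p^n).
\]
Suppose that $u\in D^n$ and $f\in(L^2\cap L^p)^n$ satisfy $\fs(u,w)=(f,w)$
for all $w\in D^n$. Then $|u|\in L^p$ and
\[
 \int|u|^{p-2}\sum_jP_j|u_j|^2\le\int|u|^{p-2}\sum_j|f_j||u_j| .
\]
\end{lemma}

\begin{proof}
For $\alpha>0$ define $r\ge0$ by $r+\alpha r^{p-1}=|u|$. With $e=u/|u|$ put
$y:=re$, $v:=r^{p/2}e$ and $w:=r^{p-1}e$. Since
$dr/d|u|=(1+\alpha(p-1)r^{p-2})^{-1}$, all three are Lipschitz functions of
$u$. So $v\in D_p^n$, $y=v|v|^{-s}$, $w=v|v|^s$ and $u=y+\alpha w$. It
follows that
\[
 \int r^p\sum_jP_j|e_j|^2\le\RRe\fs(y,w)\le\RRe\fs(u,w)\le\int r^{p-1}\sum_j|f_j||e_j| .
\]
As $\|r\|_p^p=\|v\|_2^2<\infty$, H\"older's inequality bounds $\|r\|_p$
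independently of $\alpha$. Now let $\alpha\downarrow0$, so that
$r\uparrow|u|$.
\end{proof}

\begin{proposition}\label{appr}
Let $U\in\U_0$.

\textup{(a)} For $p\in J$, the semigroup $S_U$ extrapolates to a
$C_0$-semigroup $S_{U,p}$ on $L^p$ with
$\|S_{U,p}(t)\|_{p\to p}\le e^{\omega_pt}$.

\textup{(b)} Let $P,\overline P,P_m\in\Pot$, $P_m\le\overline P$ and $P_m\to P$
a.e. Then $S_{U+P_m,p}(t)\to S_{U+P,p}(t)$ strongly, for all $p\in\Jo$ and
$t\ge0$.

\textup{(c)} Let $q\in(1,\infty)$ and $\omega\in\R$. If $S_U$ satisfies the
estimate \eqref{qbound}, then $\sigma_q(v)+U(v)\ge-\omega\|v\|_2^2$ for all
$v\in D$.
\end{proposition}

\begin{proof}
(a) Let $p>1$ and let $\lambda$ be large. By Lemma~\ref{adm}(a) we can apply
Lemma~\ref{nittka} with $n=1$, $\fs=\ft+U+\lambda$ and
$P_1=\lambda-\omega_p$. This gives
$\|(\lambda+\cL_U)^{-1}f\|_p\le(\lambda-\omega_p)^{-1}\|f\|_p$ for
$f\in L^2\cap L^p$. The claim follows from the exponential formula and
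Observation~\ref{extra}. If $1\in J$, let $p\downarrow1$, noting that
$\limsup\omega_p\le\omega_1$ by convexity.

(b) For $f\in L^2$ and large $\lambda$ let $u_m:=(\lambda+\cL_{U+P_m})^{-1}f$
and $u:=(\lambda+\cL_{U+P})^{-1}f$. Then
\[
 \mu h(u_m-u)\le\RRe\,(P-P_m)(u,u_m-u)
 \le C\Bigl(\int|P-P_m||u|^2\Bigr)^{1/2}h(u_m-u)^{1/2}.
\]
So $u_m\to u$, and by the Trotter--Kato theorem the semigroups converge
strongly in $L^2$. If $p\ne2$, then $p$ lies strictly between $2$ and some
$q\in J$. Interpolation with the bound from (a) gives convergence in $L^p$.

(c) By Lemma~\ref{adm}(b) we may assume that $v\in D_q$. Let
$y:=v|v|^{-s_q}$ and $w:=v|v|^{s_q}$, so that $(y,w)=\|y\|_q\|w\|_{q'}$. Put
$\fs:=\ft+U+\omega$ and $y_\lambda:=\lambda(\lambda+\omega+\cL_U)^{-1}y$ for
large $\lambda$. Then $\|y_\lambda\|_q\le\|y\|_q$, and hence
\[
 \RRe\fs(y_\lambda,w)=\lambda\RRe(y-y_\lambda,w)\ge0.
\]
Also $y_\lambda\to y$ in $L^2$ as $\lambda\to\infty$, and
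$\RRe\fs(y_\lambda,y_\lambda-y)\le0$. So $(y_\lambda)$ is bounded in $D$ and
converges weakly to $y$ there. Thus $\RRe\fs(y,w)\ge0$, which is the claim by
Lemma~\ref{adm}(a).
\end{proof}

\section{Removal of the potential}\label{S-gen}

Fix $p\in\Jo$, and let $\mu,\omega,U_0,\gamma$ be as in
Proposition~\ref{coer}. Define a real drift and a real form on $D$ by
\[
 b:=B+2\As\gamma,\qquad \fm(u,v):=\fa(u,v)+(b\cdot\nabla u,v).
\]
Then $|b|_*^2\in\Pot$. Enlarging $U_0$, we assume that
$U_0\ge|b|_*^2+W+1$, so that $\RRe\fm+U_0\ge\frac12h$. We call $U\in\Pot$
\emph{large} if $U_0-U$ is bounded above. In that case $U\in\U_0$, and
$\fm+U$ is closed and sectorial. Let $M_U$ be its operator and
$T_U(t):=e^{-tM_U}$.

Let $U\le U'$ be large, and let $\lambda>0$ satisfy $U+\lambda\ge U_0$. For
$g,g'\in L^2$ with $0\le g'\le g\le1$ put
\begin{equation}\label{psi}
 \psi:=\lambda(\lambda+M_U)^{-1}g,\qquad \psi':=\lambda(\lambda+M_{U'})^{-1}g'.
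\end{equation}
Testing the equations for $\psi'$, $\psi-\psi'$ and $\psi$ with $(\psi')^-$,
$(\psi-\psi')^-$ and $(\psi-1)^+$, respectively, gives
$0\le\psi'\le\psi\le1$. Hence $T_U$ is sub-Markovian and
$0\le T_{U'}(t)\le T_U(t)$. We let $T_U(t)\one$ be the increasing limit of
$T_U(t)\one_{\Omega\cap B(0,k)}$ as $k\to\infty$.

Twisting $\ft$ by small powers of a function in the range of a resolvent is a
device from \cite[Section~3]{ELSV}. There the resolvent is that of $h_0$, and
the resulting term $B\cdot\nabla\rho/\rho$ is estimated by (IV). We use the
resolvent of $\fm$ instead, so that this term is supplied by the equation for
the weight.

\begin{lemma}\label{weight}
Let $0\le\psi\in D\cap L^\infty$, and let $k$ be a real function with
$|k|\in\Pot$ such that $\fm(\psi,\varphi)=(k,\varphi)$ for all $\varphi\in D$.
Let $\delta>0$, $\rho:=\delta+\psi$ and $G:=\nabla\rho/\rho$. Then
$|G|_a^2\in\Pot$. For $\alpha\in\R$ and $v\in D$ one has
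$\rho^\alpha v\in D$, $\nabla(\rho^\alpha v)=\rho^\alpha(\nabla v+\alpha Gv)$
and
\begin{equation}\label{riccati}
 \int\frac k\rho|v|^2=\int\Bigl(2|v|\,aG\cdot\xi(v)-|G|_a^2|v|^2+b\cdot G\,|v|^2\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
First let $v\in D\cap L^\infty$. Since
$\rho^\alpha-\delta^\alpha\in D\cap L^\infty$, both $\rho^\alpha v$ and
$|v|^2/\rho$ belong to $D$, and the product rule holds. The choice
$\varphi=|v|^2/\rho$ gives \eqref{riccati}. By the Cauchy--Schwarz
inequality, \eqref{riccati} implies $\|Gv\|_a^2\le Ch(v)$. Hence also
$h(\rho^\alpha v)\le Ch(v)$. All assertions now extend to $D$ by density.
\end{proof}

\begin{lemma}\label{weighted}
For $j=1,2$ let $\rho_j,k_j$ be as in Lemma~\ref{weight}. Let
$q\in(1,\infty)$, $v\in D_q^2$, $y=v|v|^{-s_q}$, $w=v|v|^{s_q}$ and
$0<\eps\le\frac12$. Then, with $K:=16(c+1)^2$,
\[
 \RRe\sum_j\ft(\rho_j^{\eps}y_j,\rho_j^{-\eps}w_j)
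 \ge\sigma_q(v)-\eps K\fa_\gamma(v)+\eps\sum_j\int\frac{k_j}{\rho_j}|v_j|^2 .
\]
\end{lemma}

\begin{proof}
Apply \eqref{twist} to the $j$-th component, with
$F=\eps G_j-s_q\xi(v)/|v|$. The terms without $\eps$ add up to $\sigma_q(v)$.
By \eqref{riccati}, the left-hand side therefore equals
$\sigma_q(v)+\eps\sum_j\int\bigl(k_j\rho_j^{-1}|v_j|^2+I_j\bigr)$, where
\[
 I_j=(1-\eps)|G_j|_a^2|v_j|^2+G_j\cdot\bigl(\Gamma(v_j)-b|v_j|^2\bigr)
 +2|v_j|\,aG_j\cdot\bigl(s_q|e_j|\xi(v)-\xi(v_j)\bigr).
\]
By the choice of $b$,
\[
 \Gamma(v_j)-b|v_j|^2=2|v_j|\bigl(\As(\eta(v_j)-\gamma|v_j|)-\Aa\xi(v_j)\bigr).
\]
Let $H:=\bigl(\sum_j|\nabla v_j-i\gamma v_j|_a^2\bigr)^{1/2}$ and
$x_j:=|G_j|_a|v_j|$. Each of $|\xi(v)|_a$, $|\xi(v_j)|_a$ and
$|\eta(v_j)-\gamma|v_j||_a$ is at most $H$. Thus
$I_j\ge\frac12x_j^2-4(c+1)x_jH\ge-8(c+1)^2H^2$.
\end{proof}

We come to the comparison inequality. The idea is to regard the difference
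and the sum of two solutions as a $\C^2$-valued function, and to give its two
components different weights.

\begin{proposition}\label{key}
There is $\eps>0$ with the following property. Let $U\le U'$ be large,
$P\in\Pot$ and $\delta,t>0$. Then for all $f\in L^2\cap L^p$,
\[
 \bigl\|\bigl(\delta+T_U(t)\one-T_{U'}(t)\one\bigr)^{-\eps}
 \bigl(S_{P+U}(t)-S_{P+U'}(t)\bigr)f\bigr\|_p\le2e^{\omega t}\|f\|_p .
\]
\end{proposition}

\begin{proof}
Choose $0<\eps\le\min\{\frac12,\frac1{p'}\}$ so small that
\begin{equation}\label{eps}
 \eps K\le\mu\qquad\text{and}\qquad\eps(K\fa_\gamma+U_0)\le\mu h .
\end{equation}
Let $\lambda,g,g',\psi,\psi'$ be as in \eqref{psi}. For $f,f'\in L^2\cap L^p$
put
\[
 u:=\lambda(\lambda+\omega+\cL_{P+U})^{-1}f,\qquad
 u':=\lambda(\lambda+\omega+\cL_{P+U'})^{-1}f',
\]
and define
\[
 \cN(f,f',g,g'):=\Bigl\|\bigl((\delta+g-g')^{-\eps}(f-f'),\
 (\delta+g)^{-\eps}(f+f')\bigr)\Bigr\|_{L^p(\Omega;\C^2)} .
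\]
The main part of the proof is to show that
\begin{equation}\label{step}
 \cN(u,u',\psi,\psi')\le\cN(f,f',g,g').
\end{equation}

\emph{The weights.} Put $Z:=U'-U$ and
\[
 \rho_1:=\delta+\psi-\psi',\quad\rho_2:=\delta+\psi,\quad
 g_1:=\delta+g-g',\quad g_2:=\delta+g.
\]
Let $\theta_j:=g_j/\rho_j$ and $r:=\rho_2/\rho_1\ge1$. Lemma~\ref{weight}
applies to $\rho_1$ and $\rho_2$, with
\[
 k_1=\lambda(g_1-\rho_1)-U(\psi-\psi')+Z\psi',\qquad
 k_2=\lambda(g_2-\rho_2)-U\psi .
\]
Since $\psi'=\rho_2-\rho_1$, we have
\begin{equation}\label{k}
 \frac{k_1}{\rho_1}\ge\lambda(\theta_1-1)-U+Z(r-1),\qquad
 \frac{k_2}{\rho_2}\ge\lambda(\theta_2-1)-U .
\end{equation}

\emph{The system.} Let $u_1:=u-u'$, $u_2:=u+u'$, $f_1:=f-f'$ and
$f_2:=f+f'$. With $\fk:=\ft+\omega+P+U+\lambda$ we have, for $\varphi\in D$,
\begin{align*}
 \fk(u_1,\varphi)+\tfrac12Z(u_1-u_2,\varphi)&=\lambda(f_1,\varphi),\\
 \fk(u_2,\varphi)+\tfrac12Z(u_2-u_1,\varphi)&=\lambda(f_2,\varphi).
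\end{align*}
Put $\widetilde u_j:=\rho_j^{-\eps}u_j$ and $\widetilde f_j:=g_j^{-\eps}f_j$.
Taking $\varphi=\rho_j^{-\eps}w_j$ in the $j$-th equation and adding, we find
that $\fs(\widetilde u,w)=\lambda\sum_j(\theta_j^\eps\widetilde f_j,w_j)$ for
all $w\in D^2$, where
\[
 \fs(y,w):=\sum_j\fk(\rho_j^\eps y_j,\rho_j^{-\eps}w_j)
 +\frac12\int Z\bigl((y_1-r^\eps y_2)\overline{w_1}+(y_2-r^{-\eps}y_1)\overline{w_2}\bigr).
\]

Let $q,v,y,w$ be as in Lemma~\ref{weighted}, so that
$y_i\overline{w_j}=v_i\overline{v_j}$. We estimate $\RRe\fs(y,w)$ from below
by that lemma and \eqref{k}. The terms containing $Z$ contribute the integral
of $\frac12Z$ times
\[
 \bigl(1+2\eps(r-1)\bigr)|v_1|^2+|v_2|^2-(r^\eps+r^{-\eps})\RRe(v_1\overline{v_2}).
\]
This is at least $(r^\eps|v_1|-|v_2|)^2\ge0$, because
$1+2\eps(r-1)\ge r^{2\eps}$ and $r\ge1$. Hence
\[
 \RRe\fs(y,w)\ge\sigma_q(v)+\omega\|v\|_2^2-\eps K\fa_\gamma(v)+(1-\eps)U(v)
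 +\lambda\sum_j\int(1-\eps+\eps\theta_j)|v_j|^2 .
\]
For $q=2$ we use $U+\lambda\ge U_0$, \eqref{garding} and \eqref{eps} to get
\[
 \RRe\fs(v,v)\ge\RRe\ft(v)+(1-\eps)U_0(v)-\eps K\fa_\gamma(v)\ge0\qquad(v\in D^2).
\]
For $q=p$ we use \eqref{magnetic} and \eqref{eps}. They give the remaining
hypothesis of Lemma~\ref{nittka}, with $P_j=\lambda(1-\eps+\eps\theta_j)$.

\emph{Proof of \eqref{step}.} Where $\widetilde u\ne0$ let
$\pi_j:=|\widetilde u_j|^2/|\widetilde u|^2$ and
$\theta:=\pi_1\theta_1+\pi_2\theta_2$; elsewhere let $\theta:=1$. By
concavity, $\sum_j\pi_j\theta_j^{2\eps}\le\theta^{2\eps}$ and
$\theta^{\eps p'}\le1-\eps p'+\eps p'\theta$. Lemma~\ref{nittka} and the
inequalities of Cauchy--Schwarz and Young show that $|\widetilde u|\in L^p$
and
\[
 \int(1-\eps+\eps\theta)|\widetilde u|^p
 \le\int\theta^\eps|\widetilde f|\,|\widetilde u|^{p-1}
 \le\frac1p\int|\widetilde f|^p+\int\Bigl(\frac1{p'}-\eps+\eps\theta\Bigr)|\widetilde u|^p .
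\]
As $\theta$ is bounded, we can cancel and obtain
$\|\widetilde u\|_p\le\|\widetilde f\|_p$. This is \eqref{step}.

\emph{Iteration.} The quadruple $(u,u',\psi,\psi')$ satisfies the same
assumptions as $(f,f',g,g')$. Start with $f'=f$ and $g'=g$, take
$\lambda=m/t$ with $m\in\N$ large, and apply \eqref{step} $m$ times. As
$m\to\infty$, the exponential formula in $L^2$ and Fatou's lemma give
\[
 \bigl\|\bigl(\delta+T_U(t)g-T_{U'}(t)g\bigr)^{-\eps}
 \bigl(S_{P+U}(t)-S_{P+U'}(t)\bigr)f\bigr\|_p\le2e^{\omega t}\|(\delta+g)^{-\eps}f\|_p .
\]
Finally, take $g=\one_{\Omega\cap B(0,k)}$ and let $k\to\infty$.
\end{proof}

We can now construct the semigroups for all potentials in $\Pot$ at once.

\begin{theorem}\label{family}
Let $p\in\Jo$. There are $C_0$-semigroups $S_{P,p}$ on $L^p$, $P\in\Pot$, with
$\|S_{P,p}(t)\|_{p\to p}\le e^{\omega_pt}$ and the following properties.

\textup{(a)} If $P\in\U$, then $S_{P,p}$ is consistent with $S_P$.

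\textup{(b)} If $P,\overline P,P_m\in\Pot$, $P_m\le\overline P$ and $P_m\to P$
a.e., then $S_{P_m,p}(t)\to S_{P,p}(t)$ strongly, locally uniformly in
$t\ge0$.
\end{theorem}

\begin{proof}
By \eqref{dual}, the preceding results apply to $\ft^*$ and $p'$ with the
same $\mu,\omega,U_0,\gamma$, and with $-b$ in place of $b$. Let
$\widehat T_U$ be the corresponding sub-Markovian semigroups. Apply
Proposition~\ref{key} in this situation, take adjoints, and let $\delta\to0$.
For large $U\le U'$, $P\in\Pot$ and $f\in L^p$ this gives
\begin{equation}\label{keydual}
 \|S_{P+U,p}(t)f-S_{P+U',p}(t)f\|_p\le
 2e^{\omega t}\bigl\|\bigl(\widehat T_U(t)\one-\widehat T_{U'}(t)\one\bigr)^{\eps}f\bigr\|_p .
\end{equation}

The potentials $Z_n:=(U_0-n)^+$ are large and decrease to $0$. So the
functions $\kappa_n(t):=\widehat T_{Z_n}(t)\one$ increase to some
$\kappa(t)\le1$. By \eqref{keydual}, for $n'\ge n$,
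\begin{equation}\label{cauchy}
 \|S_{P+Z_{n'},p}(t)f-S_{P+Z_n,p}(t)f\|_p
 \le2e^{\omega t}\|(\kappa(t)-\kappa_n(t))^\eps f\|_p .
\end{equation}
The right-hand side does not depend on $P$, and it tends to $0$ as
$n\to\infty$. Hence
\[
 S_{P,p}(t)f:=\lim_{n\to\infty}S_{P+Z_n,p}(t)f
\]
exists, \emph{uniformly in} $P\in\Pot$. By Proposition~\ref{appr}, this
defines a semigroup with the stated bound, and for $P\in\U_0$ it agrees with
the one defined before.

Let $E\subseteq\Omega$ have finite measure. On $E$ we have
$0\le\kappa(t)-\kappa_1(t)\le\one_E-\widehat T_{Z_1}(t)\one_E$, and the latter
tends to $0$ in $L^2$ as $t\to0$. So \eqref{cauchy} with $n=1$ and
$n'\to\infty$ shows that $\|S_{P,p}(t)f-S_{P+Z_1,p}(t)f\|_p\to0$ as $t\to0$.
Thus $S_{P,p}$ is strongly continuous.

(a) We use the following case of \cite[Theorem~VIII.3.6]{Ka}. Let $\fs$ be a
densely defined closable sectorial form, and let $\fs_n$ be closed sectorial
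forms on the same domain with $0\le(\fs_n-\fs)(u)\to0$ for every $u$. Then the
associated operators converge in the strong resolvent sense. For $P\in\U$
this gives $S_{P+Z_n}(t)\to S_P(t)$ strongly in $L^2$, and (a) follows.

(b) By Proposition~\ref{appr}(b), $S_{P_m+Z_n,p}(t)\to S_{P+Z_n,p}(t)$
strongly as $m\to\infty$, for each $n$. Since the limit in $n$ is uniform in
the potential, $S_{P_m,p}(t)\to S_{P,p}(t)$ strongly for each $t$. Taking
Laplace transforms gives strong resolvent convergence. The Trotter--Kato
theorem then gives local uniformity in $t$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{S-main}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $U_0$ as in \eqref{garding}, and let $Z_n:=(U_0-n)^+\in\U_0$.

(a) For $p\in\Jo$ put $S_p:=S_{0,p}$. By Theorem~\ref{family}, $S_p$ is
associated with $(\ft,\U)$. In particular $S_{Z_n,p}(t)\to S_p(t)$ strongly,
so the $S_p$ are consistent. By Proposition~\ref{appr}(a) and
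Observation~\ref{extra}, they extrapolate to a $C_0$-semigroup $S_q$ on $L^q$
with $\|S_q(t)\|_{q\to q}\le e^{\omega_qt}$, for every $q\in J$.

(b) Sufficiency has just been shown. Conversely, assume \eqref{qbound}. By
consistency we may suppose that $p\in\Jo$. Let $P\ge0$ be bounded. Letting
$n\to\infty$ in Duhamel's formula for $S_{P+Z_n,p}$ and $S_{Z_n,p}$, we obtain
\[
 S_{P,p}(t)f=S_p(t)f-\int_0^tS_p(t-r)\,P\,S_{P,p}(r)f\,dr .
\]
So $S_{P,p}$ is the perturbation of $S_p$ by the bounded operator $-P$.
Trotter's formula gives $S_{P,p}(t)f=\lim_k\bigl(S_p(t/k)e^{-tP/k}\bigr)^kf$.
Hence $S_{P,p}$ satisfies \eqref{qbound} as well. Now take $P=Z_n\wedge m$ and
let $m\to\infty$. By Theorem~\ref{family}, $S_{Z_n}$ satisfies
\eqref{qbound}.

If $q>1$, Proposition~\ref{appr}(c) yields
$\sigma_q(v)+Z_n(v)\ge-\omega\|v\|_2^2$ for $v\in D$. Letting $n\to\infty$
gives $\omega_q\le\omega$. If $q=1$, let $\frac1r=1-\theta+\frac\theta p$
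with $0<\theta<1$. By interpolation and the case just treated,
$\sigma_r(v)\ge-((1-\theta)\omega+\theta\omega_p)\|v\|_2^2$. Now let
$\theta\to0$.

(c) Choose $\theta_0\in(0,\frac\pi2)$ so small that $M\tan\theta_0\le1$ and
$\RRe\bigl(e^{i\theta}(\ft+U_0)\bigr)\ge\frac\mu2h$ for $|\theta|\le\theta_0$.
Then each $S_{Z_n}$ is holomorphic on the sector $|\arg z|<\theta_0$. For
large $\lambda$, Lemma~\ref{nittka} applies to
$\fs=e^{i\theta}(\ft+Z_n+\omega)+\lambda$ with $P_1=\lambda$. As in
Proposition~\ref{appr}(a) we obtain
$\|e^{-\omega z}S_{Z_n}(z)\|_{p\to p}\le1$ on this sector, for all $n$. By
Vitali's theorem, $S_p$ has a holomorphic extension with the same bound.
\end{proof}

Our first example is a class of operators for which, in general, $\ft$ is not
sectorial and (IV) fails.

\begin{example}\label{ex-drift}
Let $\cA$ be bounded with $\RRe\ip{\cA z}{z}\ge c_1|z|^2$ for some $c_1>0$.
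Let $b_1\in L^2_\loc$ be real and divergence free, $b_2=0$, and
$Q\in L^1_\loc$ with $\RRe Q\ge0$. Take $D(h_0)=W_0^{1,2}\cap\Q(\RRe Q)$.
Then $C_c^\infty\subseteq D$, so (IV$'$) holds.

Given $v\in D$, choose real $\phi_k\in C_c^\infty$ with $\phi_k\to|v|$ in
$W^{1,2}$ and a.e., and put $r_k:=|v|\wedge\phi_k^+$. Then $r_k^2\in W^{1,2}$
has compact support, so $\int r_kb_1\cdot\nabla r_k=0$. Since
$r_kb_1\to|v|b_1$ and $\nabla r_k\to\nabla|v|$ in $L^2$, we get
$\int|v|b_1\cdot\nabla|v|=0$. Hence, by \eqref{split-s},
\[
 \sigma_p(v)\ge\frac p2\int\RRe\ip{\cA\zeta_-}{\zeta_-+s\overline{\zeta_-}} .
\]
In particular, $J$ contains a neighbourhood of $2$. Theorem~\ref{main} gives
a contraction semigroup on $L^p$ whenever
$\RRe\ip{\cA z}{z+s\overline z}\ge0$ a.e.\ for all $z\in\C^N$. This is the
non-strict form of $p$-ellipticity \cite{CD}. No condition on the size of
$b_1$ or $\IIm Q$ is needed.
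\end{example}

\begin{example}\label{ex-gauge}
Let $\Omega=(0,\infty)$, $D(h_0)=W^{1,2}_0$, $k>0$ and
\[
 \ft(u,v)=(1+i)\int_0^\infty\Bigl(u'-\frac{ik}xu\Bigr)\overline{\Bigl(v'-\frac{ik}xv\Bigr)}\,dx .
\]
By Hardy's inequality, (IV) holds, and so does (V) with $p_0=2$. We have
\[
 \sigma_p(v)=\int(1-2s^2)\,\xi(v)^2+\int\Bigl(\eta(v)-\frac kx|v|-s\,\xi(v)\Bigr)^2 .
\]
This is non-negative if $2s^2\le1$. Otherwise it is negative for
$v=x^{ik}f^{1+is}$ with $0\le f\in C_c^\infty$, $f\ne0$, and then
$\omega_p=\infty$ by scaling. Thus $J=[4-2\sqrt2,4+2\sqrt2]$ for every $k$.
On the other hand,
\[
 \tau_p(x^{ik}f)=(1-s^2)\int(f')^2-4k\int\frac{(sff')^-}x .
\]
For fixed $f$ this is negative once $k|s|$ exceeds a constant $C$. By scaling,
$J_\tau\subseteq\{p:|s_p|\le C/k\}$. So the interval of \cite{ELSV} shrinks to
$\{2\}$ as $k\to\infty$.
\end{example}

\begin{example}\label{ex-point}
Let $\Omega$ be the unit disc, $D(h_0)=W^{1,2}$, $b_1=b_2=0$, $Q=0$ and
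\[
 \cA=\begin{pmatrix}1+i&i\\-i&1+i\end{pmatrix},\qquad\text{so that}\qquad
 \ft(u)=\|(\partial_1+i\partial_2)u\|_2^2+i\|\nabla u\|_2^2 .
\]
Then (I)--(IV) hold and $2\in J$. Every $U\in\Pot$ is integrable, because
$\one\in D$. For $u_n:=(x_1+ix_2)^n$, the numbers $\RRe(\ft+U)(u_n)$ and
$\|u_n\|_2$ are therefore bounded, whereas $\IIm\ft(u_n)=2\pi n$. So $\ft+U$
is not sectorial. Hence $\U=\varnothing$, and no semigroup is associated with
$(\ft,\U)$. By Theorem~\ref{main}, $J=\{2\}$.
\end{example}

\end{document}
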